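\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\re}{r.e.\ }
\newcommand{\cat}{{}^\smallfrown}
\newcommand{\res}{{\upharpoonright}}
\numberwithin{equation}{section}

\begin{document}
\title{Low Halves of Speedable Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a high speedable set every splitting of which has a low half. This strengthens a theorem of Chih, in which the half is only nonspeedable. We show that ``low'' cannot be replaced by ``superlow'', nor ``speedable'' by ``not semilow$_{1.5}$''. We also show that splitting into two speedable sets is a $\Sigma^0_5$-complete property, and we answer Chih's question on semilow$_2$ sets.
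\end{abstract}

\maketitle

\section{Introduction}
Blum and Marques \cite{BM} call a recursively enumerable (r.e.) set \emph{speedable} if none of its enumerations is almost everywhere fastest up to a recursive factor. Soare \cite{Soare77} removed the reference to running times: $A$ is nonspeedable exactly when it is \emph{semilow}, that is, when
\[\{e: W_e\nsubseteq A\}\leq_T\emptyset'.\]
Low sets are semilow. The converse fails badly, since every \re degree contains a semilow set \cite{Soare77}.

A \emph{splitting} of an \re set is a partition of it into two \re sets, its \emph{halves}. B\"auerle and Remmel \cite{BR} asked whether high sets always split into two high sets, and speedable sets into two speedable sets. Both answers are negative. Downey and Shore \cite{DSh} built a high set whose nontrivial splittings have low$_2$ halves, and Ambos-Spies (see \cite{AS,DSt}) built a complete set every splitting of which has a low half. Results of this kind say nothing about speedability, which is not a property of the degree. The second question was settled by Chih, refuting the positive answer claimed in \cite{Jahn}.

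\begin{thm}[Chih \cite{Chih}]\label{chih}
There is a speedable set every splitting of which has a semilow half.
\end{thm}

Two limits on strengthening this are known. Downey, Jockusch, Lerman and Stob (see \cite{DSt}) split every hyperhypersimple set into two speedable sets. Chih and Downey \cite{CD} split every nonlow \re set into two nonrecursive sets one of which is nonlow. In particular, no speedable set has \emph{both} halves of every nontrivial splitting low.

Our main result is that \emph{one} half can always be low, and that the speedable set can at the same time be high. We then show that the next step fails on either side. Every speedable set splits into two sets that are not superlow. Every \re set that is not semilow$_{1.5}$ splits into two speedable sets, which extends the result on hyperhypersimple sets. Finally, Chih \cite[Question 6.5]{Chih} asked whether Theorem \ref{chih} has an analogue for semilow$_2$ sets. She reported work in progress toward a positive answer, but we know of no published proof. We obtain the analogue with a semilow$_{1.5}$ half.

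Section 2 fixes notation and states the main theorem. Sections 3 and 4 describe the strategy informally for one and two splittings. Section 5 contains the proof, which does not depend on those descriptions. Section 6 proves the remaining results.

\section{Notation and splittings}
Unexplained notation is as in \cite{Soare}. A computation seen at stage $s$ has use at most $s$ and queries only numbers below its use. We write $A\subseteq^*C$ if $A\setminus C$ is finite, and $A^{[k]}=\{x:\langle k,x\rangle\in A\}$. For strings over an ordered alphabet, $\alpha$ is \emph{left} of $\beta$, written $\alpha<_L\beta$, if they differ somewhere and $\alpha$ is smaller at the first difference. We write $\alpha<\beta$ if $\alpha<_L\beta$ or $\alpha\subsetneq\beta$. This is a linear order.

\begin{definition}
For an \re set $A$, let $I_A=\{e:W_e\setminus A\text{ is infinite}\}$. Then $A$ is \emph{semilow$_{1.5}$} if $I_A$ is $\Pi^0_2$, and \emph{semilow$_2$} if $I_A\leq_T\emptyset''$. It is \emph{superlow} if $A'$ is $\omega$-r.e.
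\end{definition}

For \re sets we have
\[\text{superlow}\Rightarrow\text{low}\Rightarrow\text{semilow}\Rightarrow\text{semilow}_{1.5}\Rightarrow\text{semilow}_2.\]
By Soare's theorem we use ``speedable'' and ``not semilow'' interchangeably.

\begin{thm}\label{main}
There is a high speedable \re set every splitting of which has a low half.
\end{thm}

We prove the following uniform version. Taking $P=\omega$ gives Theorem \ref{main}.

\begin{thm}\label{uniform}
For every $\Pi^0_5$ set $P$ there is a uniformly \re sequence of high speedable sets $B_p$ such that:
\begin{enumerate}
\item if $p\in P$, then every splitting of $B_p$ has a low half;
\item if $p\notin P$, then $B_p$ splits into two speedable sets.
\end{enumerate}
\end{thm}

\begin{cor}
The index set of the speedable sets all of whose splittings have a low half is $\Pi^0_5$-complete. The index set of the sets that split into two speedable sets is $\Sigma^0_5$-complete.
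\end{cor}
\begin{proof}
Being a splitting is $\Pi^0_2$. Lowness and semilowness are $\Sigma^0_4$, since each says that a given $\Sigma^0_2$ set is $\Pi^0_2$. This gives the upper bounds, and Theorem \ref{uniform} gives hardness.
\end{proof}

We verify speedability through the following form of one direction of Soare's theorem.

\begin{lemma}\label{speed}
Let $(B_s)$ be a recursive enumeration of $B$, let $(M_{i,s})$ be uniformly recursive enumerations of sets $M_i$, and let $A\subseteq B$ be a semilow \re set. There is a recursive $h$ such that whenever $M_i\subseteq^*A$, almost every $x\in M_i$ lies in $B_{h(s)}$, where $s$ is the stage at which $x$ enters $M_i$.
\end{lemma}
\begin{proof}
Take a recursive $\{0,1\}$-valued $g$ such that $\lim_tg(i,d,t)$ is $1$ if $M_i\setminus[0,d)\nsubseteq A$, and $0$ otherwise. Let $h(s)$ be the least $t\geq s$ such that for all $i,d\leq s$, either $g(i,d,t)=1$ or $M_{i,s}\setminus[0,d)\subseteq B_t$. Every large $t$ qualifies, so $h$ is total. If $M_i\setminus[0,d)\subseteq A$, then for large $s$ the second alternative must hold at $t=h(s)$.
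\end{proof}

\section{One split}
Suppose that we face a single splitting $X^0,X^1$ of the set $B$ under construction. To defeat a function $h$ in Lemma \ref{speed}, a node $\delta$ puts a number, called a \emph{ball}, into a set $M_\delta$. It holds the ball for the time given by $h$, enumerates it into $B$, and repeats. These late changes threaten the lowness of both halves.

We first protect $X^0$. A computation relative to $X^0$ may \emph{pull} the balls below its use into $B$ ahead of time. It pulls them one at a time, largest first, and waits after each for the splitting to respond. It stops once it has been destroyed. So if it pulls the last ball that could destroy it, then either the computation is correct or that ball enters $X^0$.

The pulls may keep $\delta$ from ever succeeding again. Under this outcome, called $c$, we protect $X^1$ instead, and a pulled ball is handed to $\delta$ rather than enumerated. Suppose that a second node fails in the same way. Then one of its balls is the last chance of an $X^1$-computation and also of an $X^0$-computation. It cannot enter both halves, so one of the two computations is correct. We arrange that only finitely many computations may pull these balls, and so the second node cannot fail.

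Highness is coded by \emph{markers}, which we cannot afford to pull again and again. However, one small number entering $B$ cancels all larger markers, and it can destroy computations on only one side. If markers prevent the protected half from being low, this will make the other half low. Enumerating a single number while preserving both sides is the familiar device for building nonmitotic sets \cite{Ladner,AS}.

\section{Two splits}
With splittings $X^0_0,X^1_0$ and $X^0_1,X^1_1$, the failure of a node does not say which splitting is responsible. As in \cite{Chih}, successive failures take us through the choices of protected sides in lexicographic order. Suppose that all four choices fail, at nodes $\delta_{00},\delta_{01},\delta_{10},\delta_{11}$. A ball pulled by an $X^1_j$-computation is handed to the node at which side $1$ of splitting $j$ was last adopted. For a ball that starts at $\delta_{11}$ and is pulled only by incorrect computations, we get the following table.
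\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
Node & Protected halves & The ball must enter & Next node\\\hline
$\delta_{11}$ & $X^1_0,X^1_1$ & no constraint yet & $\delta_{10}$ or $\delta_{01}$\\\hline
$\delta_{10}$ & $X^1_0,X^0_1$ & $X^1_1$ & $\delta_{01}$\\\hline
$\delta_{01}$ & $X^0_0,X^1_1$ & $X^1_0$ & $\delta_{00}$\\\hline
$\delta_{00}$ & $X^0_0,X^0_1$ & $X^1_0$ and $X^1_1$ & none\\\hline
\end{tabular}
\end{center}
Nothing can pull the ball from $\delta_{00}$, which contradicts the failure of that node.

The outcome $c$, the passing of witnesses up the tree and the lexicographic switching are Chih's ideas. In her construction a witness is pulled by an \re set that contains it. Here it is pulled by an oracle computation, which any number below the use might destroy. To control this we keep all balls and markers in a single stack.

\section{The general case}
We now prove Theorem \ref{uniform}. Fix $p$ and write $B=B_p$. The construction is uniform in $p$. From now on $B_s$ denotes the set of numbers enumerated before stage $s$.

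\subsection*{Requirements}
Write $p\notin P$ as $\exists n\forall m\,R(p,n,m)$ with $R$ a $\Sigma^0_3$ predicate. The $\Sigma^0_3$ statement
\[m\leq n\quad\text{or}\quad(\forall m'\leq m)\,R(p,n,m')\]
can be put in the form $\exists k\,(E_{n,m,k}\text{ is infinite})$, with the sets $E_{n,m,k}$ uniformly r.e. We may assume that there is at most one witness $k$. Indeed, replace $k$ by a pair $(k,t)$ making the $\Pi^0_2$ assertion that the $k$th set is infinite and the sizes of the earlier sets add up to $t$. Thus:
\begin{itemize}
\item[(E1)] If $m\leq n$, then some $E_{n,m,k}$ is infinite.
\item[(E2)] If $p\in P$, then for each $n$ only finitely many $E_{n,m,k}$ are infinite.
\item[(E3)] If $p\notin P$, there is an $n$ such that for every $m$ some $E_{n,m,k}$ is infinite.
\end{itemize}
A \emph{task} is a triple $(n,m,k)$. Its \emph{level} is $n$ and its \emph{function} is $\varphi_{\lfloor m/2\rfloor}$. If $E_{n,m,k}$ is infinite and the function is total, the task is to defeat that function in Lemma \ref{speed}.

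For $j=\langle e_0,e_1\rangle$, define disjoint sets $X^0_j,X^1_j\subseteq B$ as follows. At the first $s$ with $x\in B_s\cap(W_{e_0,s}\cup W_{e_1,s})$, put $x$ into $X^b_{j,s}$ for the least $b$ with $x\in W_{e_b,s}$. Every splitting of $B$ is one of these pairs. The triple $(j,b,e)$ has a \emph{settled computation} at stage $s$ if $\Phi_e^{X^b_j}(e)[s]$ converges with some use $u$, and
\[B_s\cap[0,u)\subseteq X^0_{j,s}\cup X^1_{j,s}.\]
Such a computation is correct unless some number $x<u$ outside $B_s$ belongs to $X^b_j$.

\subsection*{Outcomes}
The outcomes are $\infty$ (a ball is released on time), $c$ (the node has no ball) and $w$ (the node is waiting). We also use a symbol $*$, which is not an outcome. The order is $\infty<c<*<w$.

\subsection*{Priority Tree}
Each node $\gamma$ that is not a leaf has three successors, a task, and a sequence $z_\gamma\in2^\omega$ with finitely many ones. Let $n(\gamma)$ be the level of its task. We say that $\gamma$ \emph{protects} $X^b_j$ if $j<n(\gamma)$ and $z_\gamma(j)=b$.

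Let $z_\emptyset=0^\omega$. A task of level $n$ is \emph{finished} at $\gamma$ if it is assigned to some $\beta$ such that $z_\beta\res n=z_\gamma\res n$ and either $\beta\cat\infty\subseteq\gamma$ or $\beta\cat w\subseteq\gamma$. Assign to $\gamma$ the first task, in a fixed recursive list, that is not finished at $\gamma$. Put $z_{\gamma\cat\infty}=z_{\gamma\cat w}=z_\gamma$. If $z_\gamma(j)=0$ for some $j<n(\gamma)$, take the largest such $j$, put
\[z_{\gamma\cat c}=(z_\gamma\res j)\cat1\cat0^\omega,\]
and say that $\gamma$ \emph{switches} $j$. Otherwise $\gamma$ is \emph{full}, and $\gamma\cat c$ is a leaf.

The sequences $z_\gamma$ are lexicographically nondecreasing along each path. If $z_\gamma(j)=1$, let $\delta_j(\gamma)$ be the longest $\delta$ that switches $j$ and satisfies $\delta\cat c\subseteq\gamma$. No smaller index is switched on the way from $\delta\cat c$ to $\gamma$, since that would reset coordinate $j$. Hence, for $\delta=\delta_j(\gamma)$,
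\begin{equation}\label{switch}
z_\delta\res j=z_\gamma\res j,\qquad z_\delta(j)=0,\qquad z_\delta(i)=1\ \text{ for }j<i<n(\delta).
\end{equation}

\subsection*{Strategies}
A \emph{token} is a number placed at a node, as either a \emph{ball} or a \emph{marker}. A marker at $\gamma$ has \emph{position} $\gamma$, and a ball at $\gamma$ has position $\gamma\cat*$. A token leaves play by being enumerated into $B$ or by being \emph{discarded}. A discarded token never enters $B$. Conditions on tokens at a given stage refer to those then in play. A token is \emph{at rest} if it will never move or leave.

Stage $s$ defines a node $\pi_s$ and \emph{visits} its initial segments. The \emph{age} of $\gamma$ at stage $s$ is
\[a_s(\gamma)=|\gamma|+|\{t<s:\pi_t<_L\gamma\}|.\]
It does not decrease when $s$ grows or $\gamma$ is extended. A ball created at $\gamma$ at stage $s$ receives a permanent \emph{rank}, which is $a_s(\gamma\cat c)$ if $\gamma$ is full and $s$ otherwise.

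Each ball is enumerated into $M_\gamma$ when it arrives at $\gamma$, by creation or by a move. Suppose that $\gamma$ has task $(n,m,k)$ with function $\varphi$, and holds a ball that arrived at stage $t$. The ball is \emph{ripe} at stage $s$ if $\varphi(0),\dots,\varphi(t)$ converge within $s$ steps, $\varphi(t)<s$, and $|E_{n,m,k,s}|$ exceeds the number of earlier visits to $\gamma\cat\infty$.

There are two kinds of \emph{action}. Each has a \emph{pivot} $x$, which is a token, and a \emph{bound} $u>x$. Below, $(x,u)$ is an interval of integers.

\smallskip
\emph{Pulls.} Let $x$ be a ball at $\gamma$, and let $(j,b,e)$ have a settled computation with use $u>x$. The pull of $x$ by $(j,b,e)$ is available if:
\begin{itemize}
\item[(P1)] $\gamma$ protects $X^b_j$, and the rank of $x$ exceeds $\langle j,b,e\rangle$;
\item[(P2)] no ball in $(x,u)$ is at an initial segment of $\gamma$;
\item[(P3)] if $b=1$, the position of every token in $(x,u)$ extends $\delta_j(\gamma)\cat c$.
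\end{itemize}

\emph{Cuts.} Let $x$ be a marker, and let $(j,0,e_0)$ and $(j,1,e_1)$ have settled computations, both with use greater than $x$. Let $u$ be the larger use, and let $r=\langle j,e_0,e_1\rangle$. The cut at $x$ with index $r$ is available if $x$ and all balls in $(x,u)$ are at nodes of age greater than $r$.

\smallskip
To carry out an action, discard the tokens in $(x,u)$ and enumerate into $B$ all tokens $\geq u$. For a pull with $b=1$, move $x$ from $\gamma$ to $\delta_j(\gamma)$. In every other case, enumerate $x$ into $B$.

\subsection*{Construction}
Stage $s$ has three steps.
\begin{enumerate}
\item If some action is available, carry out one with the least pivot. The conditions on ranks and ages make this a finite search.
\item Define $\pi_s$ by starting at the root and stopping at length $s$ or at a leaf. At $\gamma$, take outcome $c$ if $\gamma$ has no ball, $\infty$ if it has a ripe ball, and $w$ otherwise. Then enumerate into $B$ every token whose position is right of $\pi_s$. This includes the ball at each $\gamma$ with $\gamma\cat\infty\subseteq\pi_s$.
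\item Give a marker to each $\gamma\subseteq\pi_s$ that has none, shorter nodes first. Then give a ball to each $\gamma$ with $\gamma\cat\infty\subseteq\pi_s$ or $\gamma\cat c\subseteq\pi_s$, longer nodes first. Each new token is larger than $s$ and than all earlier tokens.
\end{enumerate}
Markers never move. A ball moves from $\gamma$ only to a node $\delta$ with $\delta\cat c\subseteq\gamma$. So it moves finitely often, and its position always moves right.

\subsection*{Verification}
\begin{lemma}\label{stack}
The following hold throughout the construction.
\begin{itemize}
\item[(a)] If $x<y$ are tokens, then the position of $x$ is less than that of $y$.
\item[(b)] If there is a token at $\gamma$, then every $\beta\subseteq\gamma$ has a marker.
\item[(c)] When a token moves or leaves, all larger tokens leave.
\end{itemize}
\end{lemma}
\begin{proof}
We use induction on the steps. Step 1 removes a final segment of the tokens, and may move the largest remaining one rightward to an initial segment of its node. By (a), step 2 also removes a final segment. This gives (c) and preserves (a) and (b).

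After step 2, every occupied position is left of $\pi_s$ or an initial segment of it. If $\gamma\subseteq\pi_s$ has no marker, then by (b) no occupied position extends $\gamma$, so all of them are less than $\gamma$. The new balls have positions right of $\pi_s$. Thus step 3 fills positions greater than all occupied ones, in increasing order. It preserves (a) and (b).
\end{proof}

A node $\rho$ is \emph{true} if it is visited infinitely often and $\pi_s<_L\rho$ for only finitely many $s$. The true nodes form a path, which is infinite unless it ends in a leaf. A true node is \emph{busy} if its outcome on this path is $\infty$ or $c$. No ball comes to rest at a busy node.

\begin{lemma}\label{rest}
Let $\rho$ be true.
\begin{itemize}
\item[(a)] Only finitely many tokens ever have a position left of $\rho$.
\item[(b)] Eventually $\rho$ has a marker at rest.
\item[(c)] Only finitely many balls are discarded while at $\rho$.
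\end{itemize}
\end{lemma}
\begin{proof}
(a) A marker at $\gamma$ was created on a visit to $\gamma$. A ball at $\gamma$ was created on a visit to $\gamma\cat\infty$ or $\gamma\cat c$. So a token with position left of $\rho$ was created at a stage $s$ with $\pi_s<_L\rho$.

(b) By (a) and induction on $|\rho|$, there is a stage after which $\pi_s$ is never left of $\rho$ and all tokens with position less than $\rho$ are at rest. From then on, a marker $x$ at $\rho$ can leave only as the pivot of a cut. The index $r$ of this cut is less than the finite number $\lim_sa_s(\rho)$. Of the numbers below the bound of the cut, only $x$ enters $B$ at that stage or later. Since $x$ enters at most one of $X^0_j,X^1_j$, one of the two computations is correct. All later markers at $\rho$ exceed its use, so $r$ never cuts at $\rho$ again. Thus $\rho$ loses only finitely many markers, and it has one after every visit.

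(c) Suppose that a ball $y$ at $\rho$ is discarded by an action with pivot $x$ and bound $u$. If the action is a pull, then by (P2) and Lemma \ref{stack}(a) the position of $x$ is left of $\rho$. By (a), there are only finitely many such pulls.

Suppose that it is a cut with index $r$, so that $a_s(\rho)>r$. Let $x'$ be the marker at $\rho$. The balls in $(x',y]$ are at extensions of $\rho$, which have age greater than $r$. If $x'<x$, the cut at $x'$ with index $r$ would therefore be available, contrary to the choice of the least pivot. So $x\leq x'$ and $x'$ leaves. By (b), this happens finitely often.
\end{proof}

\begin{lemma}\label{descent}
No leaf is true. For each $r$, only finitely many balls have rank at most $r$.
\end{lemma}
\begin{proof}
Suppose that $\gamma_0$ is full and $\lambda=\gamma_0\cat c$ is true. Infinitely many balls are created at $\gamma_0$, and their ranks are bounded by some $r_0$. By Lemma \ref{rest}, after some stage $\pi_s$ is never left of $\lambda$ and all tokens with position at most $\lambda$ are at rest. Let $x$ be a ball created at $\gamma_0$ after that stage. As $\lambda$ is a leaf, all smaller tokens are at rest.

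Every node $\gamma$ that $x$ reaches satisfies $\gamma\cat c\subseteq\lambda$, so $x$ does not stay there forever. Step 2 cannot remove $x$ from $\gamma$. That would require either $\pi_s<_L\lambda$, or a visit to $\gamma\cat c$ while $\gamma$ has a ball. No action has a pivot smaller than $x$. Hence $x$ is pulled from every node it reaches.

When $(j,b,e)$ pulls $x$, no other number below the use can enter $B$ at that stage or later. So either the computation is correct or $x\in X^b_j$. Only finitely many correct computations have $\langle j,b,e\rangle<r_0$. Choose $x$ larger than all their uses. Then every pull of $x$ by a triple $(j,b,e)$ implies $x\in X^b_j$.

We show that each node $\gamma$ reached by $x$ satisfies
\begin{equation}\label{inv}
x\in X^1_i\quad\text{for all }i<n(\gamma)\text{ with }z_\gamma(i)=0.
\end{equation}
This is vacuous for $\gamma_0$. Suppose that it holds for $\gamma$, and that $(j,b,e)$ pulls $x$ from $\gamma$. Then $j<n(\gamma)$, $z_\gamma(j)=b$ and $x\in X^b_j$. Since $X^0_j$ and $X^1_j$ are disjoint, \eqref{inv} forces $b=1$. So $x$ moves to $\delta_j(\gamma)$, which satisfies \eqref{inv} by \eqref{switch}. It follows that $x$ moves infinitely often, a contradiction.

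For the second statement, nodes that are not full create balls of rank at most $r$ only at stages $s\leq r$. A full node $\gamma$ that creates such a ball has $|\gamma|<r$. If it created infinitely many, the leaf $\gamma\cat c$ would be true.
\end{proof}

So the true path is infinite. Along it each $z_\gamma\res n$ is lexicographically nondecreasing, and hence $z_\gamma$ converges pointwise to some $z\in2^\omega$.

\begin{lemma}\label{tasks}
Each task $(n,m,k)$ is assigned to only finitely many true nodes. Suppose that $E_{n,m,k}$ is infinite and the function $\varphi$ of the task is total. Then the task is assigned to a true node $\gamma$ with true outcome $\infty$ and $z_\gamma\res n=z\res n$. Moreover $M_\gamma\subseteq^*B$, and infinitely many $x$ enter $M_\gamma$ at a stage $t$ with $x\notin B_{\varphi(t)}$.
\end{lemma}
\begin{proof}
We show by induction that each task is finished at almost all true nodes. Take a true node beyond which the first $n$ coordinates are constant and all earlier tasks are finished. If our task is not finished there, it is assigned there. The true outcome is not $c$, which would change one of the first $n$ coordinates. In either case the task is finished from the next true node on. This is witnessed by a true $\gamma$ with $z_\gamma\res n=z\res n$ and true outcome $\infty$ or $w$.

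If the outcome is $w$, then by Lemma \ref{rest}(a) for $\gamma\cat w$, some ball comes to rest at $\gamma$. Under the hypotheses this ball is ripe at all large stages, a contradiction. So the outcome is $\infty$, and the ripe balls give the last assertion. A ball in $M_\gamma$ is afterwards only at busy nodes $\beta\subseteq\gamma$, so it eventually leaves play. By Lemma \ref{rest}(c), only finitely many such balls are discarded.
\end{proof}

\begin{lemma}
$B$ is speedable and high.
\end{lemma}
\begin{proof}
If $\varphi_i$ is total, then by (E1) Lemma \ref{tasks} applies to some task $(2i,2i,k)$. By Lemma \ref{speed} with $A=B$, the set $B$ is not semilow.

We claim that if a token $y$ ever has a position right of the true path, then some number $\leq y$ enters $B$ afterwards. We use induction on $y$. Positions only move right, so step 2 guarantees that $y$ leaves play. We are done unless $y$ is discarded by a pull that moves its pivot $x<y$ to a node $\delta$. By (P3), the position of $y$ extended $\delta\cat c$. So the new position $\delta\cat*$ of $x$ is right of the true path, and the induction hypothesis applies.

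Call a node \emph{confirmed} if it receives a marker $y$ such that no number $\leq y$ enters $B$ afterwards. The set of confirmed nodes is \re in $B$. It contains all true nodes, by Lemmas \ref{rest}(b) and \ref{stack}(c). By the claim, it contains no node right of the true path. So the true node of each length is the rightmost confirmed node of that length, and $B'$ computes the true path.

Now $\varphi_i$ is total if and only if some true node whose task has $\lfloor m/2\rfloor=i$ has true outcome $\infty$. One direction was noted above, and the other follows from the definition of ripeness. So $\{i:\varphi_i\text{ is total}\}$ is \re in $B'$. Its complement is \re in $\emptyset'$. Hence $\emptyset''\leq_TB'$.
\end{proof}

\begin{lemma}
If $p\in P$ and $X^0_j\cup X^1_j=B$, then $X^0_j$ or $X^1_j$ is low.
\end{lemma}
\begin{proof}
Let $b=z(j)$. Only finitely many true nodes of level at most $j$ have true outcome $c$, since each of them changes one of the first $j$ coordinates. Only finitely many have true outcome $\infty$, by (E2) and Lemma \ref{tasks}. So there is a true $\rho_0$ such that $z_\gamma\res(j+1)=z\res(j+1)$ for all true $\gamma\supseteq\rho_0$, and every busy $\gamma\supseteq\rho_0$ protects $X^b_j$. If $b=1$, these nodes also satisfy $\delta_j(\gamma)\cat c\subseteq\rho_0$.

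Call stage $s$ \emph{$e$-clean} if, at its start,
\begin{itemize}
\item $(j,b,e)$ has a settled computation, with use $u_s$ say;
\item no token below $u_s$ has a position right of $\rho_0$;
\item no pull by $(j,b,e)$ is available.
\end{itemize}
This relation is recursive. If $e\in(X^b_j)'$, then almost every stage is $e$-clean. Indeed, the correct computation is eventually settled, and all tokens below its use are eventually at rest. A token at rest is neither right of $\rho_0$ nor the pivot of an available action.

\emph{Claim. For each $e$ and each busy $\gamma$, at almost all $e$-clean stages $s$ there is no ball $x<u_s$ at $\gamma$.}

If $\gamma\subsetneq\rho_0$, then $\gamma\cat*$ is right of $\rho_0$ and the claim is immediate. For $\gamma\supseteq\rho_0$ we use induction on $|\gamma|$. Suppose that there is such a ball $x$ at a large $e$-clean stage. Then (P1) holds by Lemma \ref{descent}, since no ball rests at $\gamma$. The tokens in $(x,u_s)$ have positions right of $\gamma\cat*$. If one of them is a ball at $\beta\subseteq\gamma$, then $\beta$ is a shorter busy node, contrary to the induction hypothesis. This gives (P2). Their positions are not right of $\rho_0$, so they extend $\rho_0$. This gives (P3). Thus a pull is available, a contradiction. The claim is proved.

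If every $e$ with infinitely many $e$-clean stages lies in $(X^b_j)'$, then $(X^b_j)'$ is $\Pi^0_2$ as well as $\Sigma^0_2$, and $X^b_j$ is low. Otherwise fix $e\notin(X^b_j)'$ with infinitely many $e$-clean stages. Along these stages $u_s\to\infty$. Say that $s$ \emph{certifies} $e'$ if $s$ is $e$-clean and $(j,1-b,e')$ has a settled computation at $s$ with use $v_s\leq u_s$. Each $e'\in(X^{1-b}_j)'$ is certified infinitely often. We prove the converse, which shows that $(X^{1-b}_j)'$ is $\Pi^0_2$ and so that $X^{1-b}_j$ is low.

Suppose that $e'\notin(X^{1-b}_j)'$ is certified infinitely often. Then $v_s\to\infty$ along the certifying stages. Let $r$ be the cut index of the triples $(j,b,e)$ and $(j,1-b,e')$. Let $\rho$ be the true node of length $r+1$, and let $x$ be its final marker. At a large certifying stage we have $x<v_s\leq u_s$ and $a_s(\rho)>r$.

Suppose that a ball in $(x,u_s)$ is at a node $\beta$ with $a_s(\beta)\leq r$. Then $|\beta|\leq r$ and $\rho<\beta\cat*$. So either $\beta$ is right of $\rho$, or $\beta$ is a busy initial segment of $\rho$. There are finitely many such $\beta$. Those of the first kind have ages tending to infinity, and those of the second kind are excluded by the claim. So at a large certifying stage there is no such ball, and the cut at $x$ is available. Then $x$ leaves, a contradiction.
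\end{proof}

\begin{lemma}
If $p\notin P$, then $B$ splits into two speedable sets.
\end{lemma}
\begin{proof}
Take $n$ as in (E3). Call $\gamma$ \emph{special} if $n(\gamma)=n$ and $z_\gamma\res n=z\res n$. If $\delta$ is special, then no extension of $\delta\cat c$ is special. So each ball reaches at most one special node. When a number enters $B$, put it into $Y^1$ if it was a ball at a special node whose task has odd $m$. Otherwise put it into $Y^0$.

Given $a<2$ and a total $\varphi_i$, choose $k$ with $E_{n,2i+a,k}$ infinite. The node $\gamma$ that Lemma \ref{tasks} gives for this task is special, so $M_\gamma\subseteq^*Y^a$. Thus $\varphi_i$ does not satisfy the conclusion of Lemma \ref{speed} for $A=Y^a$. Hence $Y^a$ is not semilow.
\end{proof}

This proves Theorems \ref{uniform} and \ref{main}.

\section{Further generalizations and questions}
One might try to improve Theorem \ref{main} by making the half weaker still. A finite injury argument in the style of Sacks splitting rules out the next step.

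\begin{prop}
Every \re set $B$ that is not superlow, and in particular every speedable set, splits into two sets that are not superlow.
\end{prop}
\begin{proof}
Let $g_i(n,s)$ be a uniformly recursive list of convergent approximations whose limits are exactly the $\omega$-\re sets. We build a splitting $X^0,X^1$. Requirement $(i,a)$ builds a set $D$, \re in $X^a$, with $D\neq\lim_sg_i(\cdot,s)$. This suffices, since every set \re in a superlow set is $\omega$-r.e.

The requirement works in rounds. On starting a round at stage $s$, it initializes the weaker requirements and requests that all numbers below $s$ that later enter $B$ go into $X^a$. For each $n<s$ not currently in $D$ such that $\Phi^B_n(n)[s]$ converges, it puts $n$ into $D$ with the same use. The round ends, and the next starts, at the first $t>s$ such that $g_i(n,t)=D(n)[t]$ for all $n<s$. A number entering $B$ goes where the strongest request on it directs, and into $X^0$ if there is none. A requirement whose request is overruled is initialized. After an initialization it starts again with a new $D$.

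Suppose inductively that the stronger requirements start only finitely many rounds. Then $(i,a)$ is initialized finitely often. From then on, $n$ stays in $D$ exactly as long as the copied $B$-computation holds. Suppose that there are infinitely many rounds. Each $n\in B'$ is in $D$ at the end of almost every round, and each $n\notin B'$ is out of $D$ at the end of infinitely many. So $B'=\lim_sg_i(\cdot,s)$, contrary to the hypothesis. Hence some round never ends. During it both $D$ and $g_i$ converge on the finitely many relevant $n$, so their limits differ.
\end{proof}

One might instead try to move $B$ further from semilowness. This fails even for Theorem \ref{chih}.

\begin{thm}\label{onefive}
Every \re set $B$ that is not semilow$_{1.5}$ splits into two speedable sets.
\end{thm}

For a coinfinite semilow$_{1.5}$ set, the lattice of \re supersets modulo finite sets is isomorphic to the lattice of all \re sets modulo finite sets \cite{Maass}. For a hyperhypersimple set it is a Boolean algebra (Lachlan; see \cite{Soare}). So Theorem \ref{onefive} includes the theorem of Downey, Jockusch, Lerman and Stob.

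\begin{proof}
A \emph{team} is a number $j=\langle e,a\rangle$ with $a<2$. Its \emph{workers} are the numbers $v=\langle j,i,b\rangle$ with $b<2$. Workers \emph{reserve} numbers and may later \emph{claim} them for their team. Let $S_v$ be the set of numbers ever reserved by $v$, and $V_j$ the set of numbers ever claimed for $j$. The \emph{threshold} of $v$ is $v$ plus the number of claims it has made so far.

A reservation ends when its number enters $B$, is claimed, or is reserved by another worker. A reservation made by $\langle j,i,b\rangle$ at stage $t$ is \emph{ready} at stage $s$ if it has not ended and $\varphi_{i,s}(t){\downarrow}<s$. A team \emph{holds} $x$ at stage $s$ if $x\notin B_s$ and the latest claim on $x$ was for that team. Stage $s$ has two steps.
\begin{enumerate}
\item For each team $j<s$ in turn, if $j$ holds no number and one of its workers has a ready reservation, then the worker with the oldest such reservation claims its number.
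\item Each worker $v<s$ without a reservation acts in turn. Let $\langle e,a\rangle$ be its team and $r$ its threshold. It reserves the least $x\in W_{e,s}\setminus B_s$, if there is one, that is not yet in any $S_{v'}$ or $V_k$ with $v',k\leq r$.
\end{enumerate}

Suppose that $v$ claims a number already in $V_k$. Nobody else could claim that number during the reservation, so it was in $V_k$ when $v$ reserved it. Thus the threshold of $v$ was less than $k$. Only finitely many claims are made with threshold less than $k$. Hence only finitely many members of $V_k$ are claimed again. As a team holds at most one number at a time, $V_k\setminus B$ is finite.

Each $S_v\setminus B$ is also finite, by induction on $v$. A reservation by $v$ of a number outside $B$ either lasts forever, or ends in a claim for the team of $v$, or ends in a reservation by a worker smaller than $v$.

\emph{Case 1: $V_{\langle e,a\rangle}\nsubseteq B$ for every team $\langle e,a\rangle$ with $W_e\setminus B$ infinite.} When $x$ enters $B$, put it into $X^a$ if its last claim was for a team $\langle e,a\rangle$, and into $X^0$ if it was never claimed. Suppose that $X^a$ is semilow. Given $e$, let $V=V_{\langle e,a\rangle}$. The set $V\cap X^{1-a}$ is finite, so $\emptyset'$ can find a strict upper bound $d$ for it. Then
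\[V\subseteq B\iff V\cap[0,d)\subseteq B\ \text{ and }\ V\setminus[0,d)\subseteq X^a,\]
which $\emptyset'$ decides uniformly in $e$. Let $f$ be recursive with $W_{f(e,n)}=W_e\setminus[0,n)$. Since $V_{\langle f(e,n),a\rangle}\subseteq W_{f(e,n)}$, the case hypothesis gives
\[e\in I_B\iff\forall n\ V_{\langle f(e,n),a\rangle}\nsubseteq B.\]
So $I_B$ is $\Pi^0_2$, a contradiction. Both halves are therefore speedable.

\emph{Case 2: some team $j=\langle e,a\rangle$ has $W_e\setminus B$ infinite and $V_j\subseteq B$.} When $x$ enters $B$, put it into $Y^b$ if the last worker of $j$ to reserve it was $\langle j,i,b\rangle$, and into $Y^0$ if there was none.

Suppose that a worker $v$ of $j$ has threshold $r$ from some stage on. Some $x\in W_e\setminus B$ lies in no $S_{v'}$ or $V_k$ with $v',k\leq r$. At all large stages, if $v$ has no reservation, it reserves a number less than $x$. It never reserves a number twice. So $v$ makes finitely many reservations, and its last one never ends.

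It follows that each worker of $j$ makes only finitely many reservations with any one threshold. Fix $v=\langle j,i,b\rangle$. A member of $S_v$ can be reserved again only with a threshold less than $v$, and the workers of $j$ do this finitely often. Hence $S_v\subseteq^*Y^b$.

Now let $\varphi_i$ be total. No reservation of $v$ lasts forever: it would become ready, only finitely many reservations are older, and $j$ holds no number forever because $V_j\subseteq B$. So the threshold of $v$ is unbounded, and $v$ claims infinitely many numbers. Each of them entered $S_v$ at some stage $t$ and lies outside $B_{\varphi_i(t)}$. By Lemma \ref{speed}, $Y^b$ is speedable, for both values of $b$.
\end{proof}

We turn to Chih's question. By Theorem \ref{onefive}, the half in the next theorem cannot be made semilow.

\begin{thm}\label{two}
There is an \re set $B$ with $I_B\equiv_T\emptyset'''$, and so not semilow$_2$, every splitting of which has a semilow$_{1.5}$ half.
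\end{thm}

The columns of $B$ come from a variant of Friedberg's maximal set construction (see \cite{Soare}).

\begin{lemma}\label{column}
Uniformly in $k$, \re sets $Y_0,\dots,Y_{k-1}$ and a $\Sigma^0_3$ sentence $\psi$, we can enumerate disjoint sets $A$ and $Q$, with $Q$ finite, such that:
\begin{itemize}
\item[(a)] If $Y_i\nsubseteq A$, then $Y_i$ meets $Q$.
\item[(b)] If $\psi$ is true, then $A$ is cofinite.
\item[(c)] If $\psi$ is false, then $A$ is simple and semilow. Moreover, for each $i<k$, either every \re set $U$ disjoint from $Y_i$ satisfies $U\subseteq^*A$, or some such $U$ satisfies $\overline A\subseteq^*U$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $\psi$ as $\exists n\,(E_n\text{ is infinite})$, with the $E_n$ uniformly r.e. Give $q=\langle i,e\rangle$ the \emph{color} $i$. If $i<k$, let $U_q$ copy $W_e$ until $W_e$ is seen to meet $Y_i$. Otherwise let $U_q=\emptyset$. For $i<k$, the sets of color $i$ include all \re sets disjoint from $Y_i$, and each of them is finite or disjoint from $Y_i$.

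At each stage, $a_0<a_1<\cdots$ lists the current complement of $A\cup Q$. The \emph{$n$-state} of $x$ is the following binary string of length $2n+2$, computed from the current approximations.
\begin{itemize}
\item Bit $2q$ is $1$ when $q$ is the least number of its color with $x\in U_q$.
\item Bit $2e+1$ is $1$ when $W_e$ contains $x$ but none of $a_0,\dots,a_{n-1}$.
\end{itemize}
States are ordered lexicographically. At stage $s$, take the least $n\leq s$, if any, to which one of these clauses applies, and use the first such clause.
\begin{enumerate}
\item If $a_n\in Y_i$ for some $i$ with $Y_i\cap Q=\emptyset$, put $a_n$ into $Q$.
\item If $|E_n|$ exceeds the number of earlier uses of this clause for $n$, put $a_n$ into $A$.
\item If $a_n\in W_e$ for some $e\leq n$ with $W_e\cap A=\emptyset$, put $a_n$ into $A$.
\item If some $a_m$ with $n<m\leq s$ has a greater $n$-state than $a_n$, put $a_n,\dots,a_{m-1}$ into $A$, for the least such $m$.
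\end{enumerate}
Clearly $|Q|\leq k$. Once $a_0,\dots,a_n$ have their final values, no clause applies to $n$. With clause (1) this gives (a). With clause (2) it shows that if $\psi$ is true, then some $a_n$ has no final value, which gives (b).

Suppose that $\psi$ is false. We show by induction that each $a_n$ settles. Wait until $a_0,\dots,a_{n-1}$ and their membership in $W_0,\dots,W_n$ have settled, and clauses (1)--(3) are no longer used for $n$. From then on the $n$-state of a number cannot decrease, and each change of $a_n$ increases the $n$-state of $a_n$. So $a_n$ settles. Clause (3) now makes $A$ simple. In the rest of the proof, $a_n$ and states denote final values unless a stage is mentioned.

Fix $t$. For all large $n$ and all $m\geq n$, the odd bits below $t$ in the $n$-state of $a_m$ are $0$, and the even bits below $t$ do not depend on $n$. By clause (4), the first $t$ bits of the $n$-state of $a_n$ are therefore eventually nonincreasing in $n$. So these states converge pointwise to a sequence $\tau$ whose odd bits are $0$. The set $G=\{q:\tau(2q)=1\}$ has at most one member of each color $i<k$, and no others. If $q\in G$ has color $i$, then $\overline A\subseteq^*U_q$, so $U_q$ is infinite and hence disjoint from $Y_i$. If $G$ has no member of color $i$, then each set of that color contains only finitely many $a_n$. This proves the second sentence of (c).

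For semilowness, let $R=\bigcap_{q\in G}U_q$ with its natural enumeration, taking $R_s=\omega$ if $G$ is empty. Let $F$ be the finite set $\overline A\setminus R$. Suppose that $W_e\subseteq A$. Choose $n\geq e$ such that the $n$-state of $a_n$ extends $\tau\res(2e+2)$. Suppose that at a large stage $s$ there is an $x\in(W_{e,s}\cap R_s)\setminus A_s$. Then $x$ is currently $a_m$ for some $m$ with $n<m\leq s$. Its current $n$-state has a $1$ at bit $2e+1$, where $\tau$ has a $0$. If it has a $0$ at a bit $2q$ with $q\in G$, then it has a $1$ at an earlier bit of the same color, where $\tau$ has a $0$. So its first difference from $\tau$ is a $1$, and occurs by bit $2e+1$. Thus clause (4) applies to $n$, a contradiction.

Consequently the statement $W_{e,s}\cap(R_s\cup F)\subseteq A_s$ holds for almost all $s$ if $W_e\subseteq A$. It fails for almost all $s$ otherwise, because $\overline A\subseteq R\cup F$. By the Limit Lemma, $A$ is semilow.
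\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Yates \cite{Yates} constructed a complete maximal set. Relativizing to $\emptyset''$ gives a coinfinite $\Sigma^0_3$ set $M$ with $M\oplus\emptyset''\equiv_T\emptyset'''$, such that every $\Sigma^0_3$ set contains either finitely many or almost all members of $\overline M$. For each $k$, apply Lemma \ref{column} to the sets $W_0^{[k]},\dots,W_{k-1}^{[k]}$ and the sentence $k\in M$, obtaining $A_k$ and $Q_k$. Define disjoint \re sets $B,Q$ by $B^{[k]}=A_k$ and $Q^{[k]}=Q_k$.

The set $I_B$ is $\Pi^0_3$. It computes $M$, since $k\in M$ exactly when $A_k$ is cofinite. It computes $\emptyset''$, since $W_e$ is infinite exactly when its downward closure has infinitely many members outside $B$. So $I_B\equiv_T\emptyset'''$.

Let $X,Y$ split $B$. The sets $\{k:X^{[k]}\text{ is recursive}\}$ and $\{k:Y^{[k]}\text{ is recursive}\}$ are $\Sigma^0_3$. They have no common member $k\notin M$, because $A_k$ is simple for such $k$. So one of them, say the second, has finite intersection with $\overline M$. Take $k_0$ above this intersection and above an index of $Y$.

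For $k\geq k_0$, every \re set disjoint from $Y^{[k]}$ is almost contained in $A_k$. This is trivial if $k\in M$. If it failed for some $k\notin M$, Lemma \ref{column}(c) would give an \re set $U$ such that $U\cup X^{[k]}$ differs finitely from the complement of $Y^{[k]}$. Then $Y^{[k]}$ would be recursive.

We claim that
\[e\in I_X\iff W_e\cap(Y\cup Q)\text{ is infinite, or }W_e^{[k]}\setminus A_k\text{ is infinite for some }k<k_0.\]
The right side clearly implies the left. Suppose that it fails. Then $W_e\cap Y$ is finite, so by the previous paragraph every column of $W_e\setminus B$ is finite. By Lemma \ref{column}(a), each nonempty column with index greater than $e$ meets $Q$, so only finitely many columns are nonempty. Hence $W_e\setminus X$ is finite, proving the claim. Each $A_k$ is semilow, so the right side is $\Pi^0_2$. Thus $X$ is semilow$_{1.5}$.
\end{proof}

Theorems \ref{main}, \ref{onefive} and \ref{two} together decide all sixteen statements of the form of Theorem \ref{chih} for these classes.

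\begin{cor}
Let $\mathcal P$ and $\mathcal Q$ each be one of the classes low, semilow, semilow$_{1.5}$ and semilow$_2$. The following are equivalent.
\begin{enumerate}
\item There is an \re set outside $\mathcal P$ every splitting of which has a half in $\mathcal Q$.
\item $\mathcal P$ is low or semilow, or $\mathcal Q$ is semilow$_{1.5}$ or semilow$_2$.
\end{enumerate}
\end{cor}

Our method for Theorem \ref{main} codes $\emptyset''$ into $B'$, but it does not code $\emptyset'$ into $B$. A pull may discard markers while its pivot then waits forever at a higher node. This is harmless for markers attached to nodes, but not for the markers of a single Turing reduction. We leave the following open.

\begin{quest}
Is there a Turing complete speedable set every splitting of which has a low half?
\end{quest}

\begin{thebibliography}{99}
\bibitem{AS} K. Ambos-Spies, \emph{Anti-mitotic recursively enumerable sets}, Z. Math. Logik Grundlag. Math. 31 (1985), 461--477.
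\bibitem{BR} F. A. B\"auerle and J. B. Remmel, \emph{On speedable and levelable vector spaces}, Ann. Pure Appl. Logic 67 (1994), 61--112.
\bibitem{BM} M. Blum and I. Marques, \emph{On complexity properties of recursively enumerable sets}, J. Symbolic Logic 38 (1973), 579--593.
\bibitem{Chih} E. S. Chih, \emph{Non-splittings of speedable sets}, J. Symbolic Logic 80 (2015); arXiv:1410.1986.
\bibitem{CD} E. Chih and R. G. Downey, \emph{Splitting theorems and low degrees}, Computability 8 (2019), 243--252.
\bibitem{DSh} R. G. Downey and R. A. Shore, \emph{Splitting theorems and the jump operator}, Ann. Pure Appl. Logic 94 (1998), 45--52.
\bibitem{DSt} R. Downey and M. Stob, \emph{Splitting theorems in recursion theory}, Ann. Pure Appl. Logic 65 (1993), 1--106.
\bibitem{Jahn} M. A. Jahn, \emph{Implicit measurements of dynamic complexity properties and splittings of speedable sets}, J. Symbolic Logic 64 (1999), 1037--1064.
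\bibitem{Ladner} R. E. Ladner, \emph{Mitotic recursively enumerable sets}, J. Symbolic Logic 38 (1973), 199--211.
\bibitem{Maass} W. Maass, \emph{Characterization of recursively enumerable sets with supersets effectively isomorphic to all recursively enumerable sets}, Trans. Amer. Math. Soc. 279 (1983), 311--336.
\bibitem{Soare77} R. I. Soare, \emph{Computational complexity, speedable and levelable sets}, J. Symbolic Logic 42 (1977), 545--563.
\bibitem{Soare} R. I. Soare, \emph{Recursively Enumerable Sets and Degrees}, Springer, 1987.
\bibitem{Yates} C. E. M. Yates, \emph{Three theorems on the degrees of recursively enumerable sets}, Duke Math. J. 32 (1965), 461--468.
\end{thebibliography}
\end{document}
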